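\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SP}{\mathcal{SP}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}

\title{Stable maps as stable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

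\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dervan and Ross that canonically polarised stable maps of any dimension have a projective moduli space. Pulling back the universal hyperplane turns a stable map into a stable pair, and we show that the resulting morphism to the KSBA moduli space is finite. As a by-product, the CM line bundle on the moduli space of stable maps is ample.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}

A morphism to projective space is determined by the pullbacks of all the hyperplanes, and these fit together into a single divisor. The purpose of this paper is to use that divisor to deduce the moduli theory of maps from the moduli theory of pairs.

Let $Y$ be a projective scheme with an ample $\Q$-line bundle $H$. A \emph{stable map} of dimension $n\geq 1$ is a morphism
$$f:(X,D)\to (Y,H)$$
from a connected projective semi-log canonical pair of dimension $n$, with $D$ a reduced Weil divisor, such that
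$$L:=K_X+D+f^*H$$
is ample. One calls $H$ \emph{sufficiently ample} if $H-2nH_0$ is nef for some ample line bundle $H_0$. We give a new proof of the following.

\begin{theorem}[Dervan-Ross {\cite[Theorem 1.5]{DR}}]\label{thm:main}
If $H$ is sufficiently ample, then the functor of $n$-dimensional stable maps to $(Y,H)$ with a fixed Hilbert function has a coarse moduli space, which is a separated and projective scheme.
\end{theorem}

The functor is that of \cite{DR}, over arbitrary base schemes, and is recalled in Definition \ref{def:functor}.

\begin{center}
*
\end{center}

We take as known the absolute theory, namely the existence of the projective KSBA moduli space of stable pairs (Theorem \ref{thm:ksba}). Two things stand between it and Theorem \ref{thm:main}. The domain of a stable map need not be a stable pair, and although the pullback of a general hyperplane makes it one, no single hyperplane is general for all maps. Moreover, a stable limit of such pairs has no evident reason to map to $Y$. We deal with these as follows.
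\begin{enumerate}[(i)]\setlength{\itemsep}{2pt}
\item \emph{Use all hyperplanes at once.} Embed $Y\subset\pr^r$ by $NH$. Let $P$ be the dual projective space, $B\subset P$ a fixed smooth hypersurface of degree $2r+4$, and $I_f\subset X\times P$ the incidence divisor. Then
$$\left(X\times P,\ D\times P+\tfrac12\, X\times B+\tfrac1N I_f\right)$$
is a stable pair for \emph{every} stable map $f$, and it determines $f$ up to finitely many choices. This one construction gives boundedness, separatedness, finiteness of automorphisms and an ample line bundle on the moduli space.
\item \emph{A base locus would be a log canonical centre.} Given a family over a punctured curve, add $n+2$ general hyperplanes to the boundary with coefficient one, and take the stable limit of pairs. The map extends away from the intersection of the $n+2$ limiting divisors. That intersection is a union of log canonical centres inside the central fibre, and so is empty.
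\end{enumerate}

The construction in (i) also identifies the CM line bundles of the two moduli problems up to a positive factor. This confirms the expectation in \cite[Section 5.2]{DR} that the CM line bundle is ample on the space of stable maps (Corollary \ref{cor:cm}).

\subsection{Comparison with other work}

Theorem \ref{thm:main} goes back to Kontsevich for curves and to Alexeev \cite{Alexeev} for surfaces. The only proof in all dimensions that we know of is that of Dervan and Ross, who follow Alexeev and repeat the construction of the KSBA space in the presence of a map. Their proof of separatedness compares normalisations and gluing involutions. Their proof of properness uses semistable reduction, constructs log canonical models over $Y$ for the components of the normalisation, extends the involution of the conductor, and carries the map through Koll\'ar's gluing theory. For projectivity they appeal to Alexeev's version for maps of Koll\'ar's ampleness argument, combined with Fujino's semipositivity theorem. None of these steps is carried out here, as we need only the statement of the absolute theorem.

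That theorem is deep, and we make no claim to simplify it. Some form of it is unavoidable, since $Y$ may be a point. It originates in \cite{KSB,Alexeev}. Boundedness is due to Hacon-McKernan-Xu \cite{HMX}, properness to Hacon-Xu and Koll\'ar \cite{HX,Kol13}, and projectivity to Koll\'ar, Fujino and Kov\'acs-Patakfalvi \cite{Kol90,Fuj18,KP}. Apart from \cite{KP}, which allows fractional coefficients, these are also the sources on which \cite{DR} rests. We use the formulation in Koll\'ar's book \cite{Kol23}. Recent work of Landi \cite{Landi} aims to remove gluing theory from the proof of properness for pairs, and is complementary to ours.

Several of our tools are borrowed. Adding a general hyperplane to the boundary is how Alexeev bounds stable maps and their automorphisms. Marking several hyperplane sections and taking a limit of pointed curves is the method of Fulton and Pandharipande \cite{FP}, and (ii) is a higher dimensional form of it. Replacing a linear system by its incidence divisor is the classical Cayley trick. The Hilbert scheme argument in Proposition \ref{prop:stack} is the standard one, also used in \cite{DR}, and Lemma \ref{lem:ample} is a variant of a lemma in \cite{Alexeev,DR}. What appears to be new is the stable pair in (i), and the use of log canonical centres to extend the map in (ii). No result of \cite{Alexeev} or \cite{DR} on stable maps is assumed.

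\subsection{Notation}

All schemes are over $\C$. Line bundles are usually written additively, and pullbacks along projections are suppressed. We fix an even integer $N\geq4$ for which $A:=NH$ is a very ample line bundle, and an embedding $Y\subset\pr^r$ with $\scO_Y(1)=A$ and $r\geq2$. The image is allowed to lie in a hyperplane.

A \emph{pointed curve} $(C,0)$ is a smooth affine curve with a closed point, and a superscript $\circ$ denotes restriction over $C^\circ=C\setminus\{0\}$. Our stacks are of finite type, so valuative criteria may be checked on pointed curves. We write $a(E,X,\Delta)$ for the \emph{log} discrepancy of a divisor $E$.

\section{Pairs and maps}

\subsection{Preliminaries on singularities}

Let $X$ be \emph{demi-normal}, that is, equidimensional, $S_2$ and at worst nodal in codimension one. Divisors on $X$ are required to have no component in the singular locus. For an effective $\Q$-divisor $\Delta$, the pair $(X,\Delta)$ is \emph{semi-log canonical} (slc) if $K_X+\Delta$ is $\Q$-Cartier and its normalisation $(\bar X,\Theta)$ is log canonical. Here $\Theta$ is the sum of the conductor and the preimage of $\Delta$. An \emph{slc centre} is the image in $X$ of a divisor $E$ over $\bar X$ with $a(E,\bar X,\Theta)=0$. For example, a component of $\Delta$ with coefficient one is an slc centre.

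We use two general facts about these singularities.

\begin{theorem}\label{thm:centres}
Let $(X,\Delta)$ be a quasi-projective slc pair.
\begin{enumerate}[(i)]
\item (Ambro \cite[Proposition 4.8]{Ambro}, Fujino \cite[Theorem 1.2]{Fuj14}) An intersection of slc centres is a union of slc centres.
\item (Koll\'ar \cite[Theorem 3]{Kol11}) Let $E$ be a $\Z$-divisor such that $E-\Delta'$ is $\Q$-Cartier for some $\Q$-divisor $0\leq\Delta'\leq\Delta$. If $x\in X$ is not the generic point of an slc centre, then $\depth_x\scO_X(-E)\geq\min\{3,\codim_Xx\}$.
\end{enumerate}
\end{theorem}

A flat projective morphism $(X,\Delta)\to C$ to a smooth curve is \emph{locally stable} if $(X,\Delta+X_t)$ is slc for each closed point $t$. By adjunction and its inversion, it is equivalent to ask that $K_X+\Delta$ be $\Q$-Cartier and that the fibres be slc pairs \cite[2.3]{Kol23}. Since $X_t$ is Cartier, in a locally stable family
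\begin{equation}\label{eq:horizontal}
\text{no slc centre of $(X,\Delta)$ is contained in a fibre.}
\end{equation}

\subsection{Families}

Let $X\to S$ be flat and projective with equidimensional $S_2$ fibres. Let $F$ be a line bundle on an open set $\iota:U\hookrightarrow X$ whose complement has codimension at least two in each fibre. We call $\iota_*F$ its \emph{hull}, and say that it satisfies \emph{Koll\'ar's condition} if it is flat over $S$ and its formation commutes with every base change. This is equivalent to its being flat with $S_2$ fibres \cite[Section 3.3]{Kol23}. The hull of $\omega_{X/S}^{\otimes m}(m\Delta)$ is written $\omega_{X/S}^{[m]}(m\Delta)$.

\begin{theorem}[Koll\'ar {\cite{Kol08}, \cite[Section 3.3]{Kol23}}]\label{thm:hulls}
If $S$ is of finite type, there is a decomposition $S'\to S$ into locally closed subschemes such that $T\to S$ factors through $S'$ if and only if the hull of $F_T$ satisfies Koll\'ar's condition.
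\end{theorem}

The \emph{Hilbert function} of a stable map is $h(m)=\chi(X,\omega_X^{[m]}(mD)\otimes f^*\scO_Y(mH))$, defined for those $m>0$ for which $mH$ is a line bundle. It determines the volume $v=L^n>0$. We fix $n$ and $h$ from now on.

\begin{definition}\label{def:functor}
A \emph{family of stable maps} over $S$ is a flat projective morphism $X\to S$, a closed subscheme $D\subset X$ flat over $S$, and a morphism $f:X\to Y$, such that
\begin{enumerate}[(i)]
\item the geometric fibres are $n$-dimensional stable maps with Hilbert function $h$;
\item $\omega_{X/S}^{[m]}(mD)$ satisfies Koll\'ar's condition for every $m>0$.
\end{enumerate}
We write $\M$ for the stack of these families, and put $L=K_{X/S}+D+f^*H$. The functor in Theorem \ref{thm:main} is that of their isomorphism classes.
\end{definition}

In \cite{DR} the sheaves in (ii) are twisted by a power of $f^*H$, which does not affect the condition. Over a curve, the scheme-theoretic requirements come for free.

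\begin{lemma}\label{lem:curve}
Let $(X,D)\to C$ be locally stable, with $D$ reduced. Then $D$ is flat over $C$, its scheme-theoretic fibres are reduced divisors, and each $\omega_{X/C}^{[m]}(mD)$ satisfies Koll\'ar's condition.
\end{lemma}

\begin{proof}
Flatness holds because the sheaves involved have no torsion over $C$. By \eqref{eq:horizontal}, Theorem \ref{thm:centres}(ii) applies at every point of a closed fibre $X_t$. Taking $E=-m(K_X+D)$ and $\Delta'=0$ shows that $\omega_{X/C}^{[m]}(mD)|_{X_t}$ is $S_2$. Taking $E=\Delta'=D$ shows that the ideal $\scO_X(-D)|_{X_t}$ of $D_t$ is $S_2$, so $D_t$ has pure codimension one and no embedded points. It is generically reduced because the fibre is slc.
\end{proof}

\subsection{The absolute case}

A \emph{stable pair} is a connected projective slc pair $(Z,\Delta)$ with $K_Z+\Delta$ ample. Its \emph{volume} is $(K_Z+\Delta)^{\dim Z}$.

\begin{theorem}[Moduli of Stable Pairs {\cite[Chapter 8]{Kol23}}]\label{thm:ksba}
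The stable pairs $(Z,\Delta)$ of fixed dimension and volume with $N\Delta$ integral are the $\C$-points of a proper Deligne-Mumford stack $\SP$ of finite type, whose coarse moduli space $SP$ is a projective scheme.
\end{theorem}

Only two things need to be known about the families that make up $\SP$. Over a smooth curve, they are the locally stable families with such pairs as fibres. Over an arbitrary base $S$, they include every flat projective family $(Z,\sum a_i\Delta_i)\to S$ of such pairs for which
\begin{enumerate}[(a)]
\item $Na_i\in\Z$, and the subschemes $\Delta_i$ are flat over $S$ with reduced divisors as fibres;
\item $\omega_{Z/S}^{[m]}(m\sum a_i\Delta_i)$ satisfies Koll\'ar's condition whenever $N$ divides $m$.
\end{enumerate}
Indeed, in place of (a) the definition \cite[Section 8.2]{Kol23}, with the single coefficient $1/N$, asks only that $\sum Na_i\Delta_i$ be K-flat, and a sum of flat divisors is K-flat \cite[Section 7.1]{Kol23}.

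\section{The universal hyperplane}\label{sec:universal}

In this section $H$ can be any ample $\Q$-line bundle.

\subsection{From maps to pairs}

Let $P$ be the projective space of hyperplanes in $\pr^r$, and let $\xi=\scO_P(1)$. Fix a smooth hypersurface $B\subset P$ of degree $2r+4$. Then $K_P+\frac12B\sim_\Q\xi$, so $(P,\frac12B)$ is a stable pair, and in particular $\Aut(P,B)$ is finite.

Given a family of stable maps $(X,D,f)$ over $S$, let
$$I_f=\{(x,\Lambda): f(x)\in\Lambda\}\subset X\times P$$
be the pullback of the universal hyperplane. It is a Cartier divisor in the class $f^*A+\xi$, and is a $\pr^{r-1}$-bundle over $X$. Set
$$Z=X\times P,\qquad \Delta=D\times P+\tfrac12\,X\times B+\tfrac1N I_f,\qquad c=1+\tfrac1N.$$
Whenever $N$ divides $m$ we have
\begin{equation}\label{eq:sheaves}
\omega_{Z/S}^{[m]}(m\Delta)\cong\left(\omega_{X/S}^{[m]}(mD)\otimes f^*\scO_Y(mH)\right)\boxtimes\scO_P(mc),
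\end{equation}
so that
\begin{equation}\label{eq:class}
K_{Z/S}+\Delta\sim_\Q L+c\,\xi.
\end{equation}

\begin{proposition}\label{prop:phi}
Sending $(X,D,f)$ to $(Z,\Delta)$ defines a morphism $\Phi:\M\to\SP$ to the stack of stable pairs of dimension $n+r$ and volume $\binom{n+r}{r}c^rv$. On $\C$-points it is injective on automorphism groups and finite-to-one on isomorphism classes.
\end{proposition}

\begin{proof}
First take $S$ to be a point. If $E\subset X\times P$ is a Cartier divisor that is smooth over $X$, then $(Z,D\times P+E)$ is slc. To see this, let $W$ be a log resolution of the normalisation of $(X,D)$. The pullback of $E$ to $W\times P$ is smooth over $W$, and so is transverse to every stratum of any simple normal crossing divisor pulled back from $W$.

Apply this with $E=X\times B$ and with $E=I_f$, and average the two boundaries. It follows that
$$\left(Z,\ D\times P+\tfrac12\,X\times B+\tfrac12I_f\right)$$
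is slc, and hence so is $(Z,\Delta)$. By \eqref{eq:class} it is a stable pair of the stated volume. Over a general base, condition (a) above is clear and (b) follows from \eqref{eq:sheaves}. The construction commutes with base change, so it defines $\Phi$. An automorphism $\alpha$ is sent to $\alpha\times\mathrm{id}_P$, which gives the injectivity.

Now let $\psi:(Z,\Delta)\to(Z',\Delta')$ be an isomorphism between the pairs attached to stable maps $(X,D,f)$ and $(X',D',f')$. The divisors $D\times P$, $X\times B$ and $I_f$ are reduced. No two share a component, as their fibres over a general point of any component of $X$ are respectively empty, $B$ and a hyperplane. Their coefficients are distinct, so $\psi$ carries each to its counterpart.

By \eqref{eq:class}, then, $\psi$ preserves the $\Q$-linear equivalence classes of both $\xi$ and $L$. These classes are semi-ample, and their large multiples define the two projections of $X\times P$. Therefore $\psi=\alpha\times\beta$ with $\alpha:(X,D)\cong(X',D')$ and $\beta\in\Aut(P,B)$. The equality $\psi(I_f)=I_{f'}$ says that $f'\circ\alpha=\beta^\vee\circ f$, where $\beta^\vee$ is the automorphism of $\pr^r$ induced by $\beta$. Thus $(X',D',f')\cong(X,D,\beta^\vee\circ f)$ for one of finitely many $\beta$.
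\end{proof}

\subsection{Moduli}

\begin{proposition}\label{prop:stack}
$\M$ is an algebraic stack of finite type.
\end{proposition}

\begin{proof}
As $\SP$ is of finite type, there is a multiple $m$ of $N$ such that $m(K_Z+\Delta)$ is a very ample line bundle without higher cohomology for all of its points. The numbers $(K_Z+\Delta)^{n+r-1}.\Delta$ are bounded for the same reason. By \eqref{eq:sheaves} and the K\"unneth formula, for every stable map $mL$ is a very ample line bundle without higher cohomology. It embeds $X$ in $\pr^\ell$, where $\ell=h(m)-1$. Moreover
$$(K_Z+\Delta)^{n+r-1}.\Delta\ \geq\ \tbinom{n+r-1}{r}c^r\,L^{n-1}.(D+f^*H),$$
so $L^{n-1}.D$ and $L^{n-1}.f^*A$ are bounded. The Hodge-type inequalities \cite[Theorem 1.6.1]{Laz}, applied on each component of $X$, give
$$(mL+f^*A)^n\leq\left((mL+f^*A).(mL)^{n-1}\right)^n.$$
So $D\subset\pr^\ell$ and the graph $X\subset\pr^\ell\times Y$ have bounded degree. Being reduced and equidimensional, they have only finitely many Hilbert polynomials \cite[Section 2]{Gro}.

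Take the part of $\Hilb(\pr^\ell\times Y)\times\Hilb(\pr^\ell)$ with these polynomials, and impose the following conditions in turn on the universal subschemes $X$ and $D$.
\begin{enumerate}[(1)]\setlength{\itemsep}{2pt}
\item Each $X_s$ is connected and demi-normal of dimension $n$, and is embedded in $\pr^\ell$ by the complete linear system of a line bundle without higher cohomology. Each $D_s$ is reduced of pure dimension $n-1$, or empty. These conditions are open.
\item $D\subset X$, which is closed, and $X_s$ is smooth at the generic points of $D_s$, which is open.
\item $\omega^{[j]}_{X/S}(jD)$ satisfies Koll\'ar's condition for $1\leq j\leq m$, and is invertible for $j=m$. The first requirement is represented by a locally closed decomposition (Theorem \ref{thm:hulls}), and the second is then open. Tensoring with powers of the invertible sheaf gives Koll\'ar's condition for all $j$.
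\item The fibres are slc, which is now open \cite[Corollary 4.45]{Kol23}, and have Hilbert function $h$, which is open and closed by flatness.
\item The line bundles $\scO_{\pr^\ell}(1)|_X$ and $mL$ are isomorphic locally on the base. This is locally closed \cite[Lemma 1.19]{Vie}.
\end{enumerate}
The result is a separated scheme $Q$ of finite type. It represents families $\pi:X\to S$ of stable maps together with a trivialisation of the projective bundle $\pr(\pi_*\scO_X(mL))$. Hence $\M\cong[Q/\PGL_{\ell+1}]$.
\end{proof}

\begin{proposition}\label{prop:qproj}
$\M$ is separated, and has a quasi-projective coarse moduli space $M$ with a quasi-finite morphism $M\to SP$.
\end{proposition}

\begin{proof}
Let $(X,D,f)$ and $(X',D',f')$ be families over a pointed curve, and let $\alpha^\circ$ be an isomorphism between them over $C^\circ$. As $\SP$ is separated, $\alpha^\circ\times\mathrm{id}_P$ extends to an isomorphism $X\times P\cong X'\times P$. By density it commutes with the projections to $P$. Its restriction over a point of $P$ is an isomorphism $X\cong X'$ extending $\alpha^\circ$, which respects the divisors and the maps, again by density. So $\M$ is separated.

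Its automorphism groups are finite by Proposition \ref{prop:phi}. By the Keel-Mori theorem \cite{KeM} it has a coarse moduli space $M$, which is a separated algebraic space of finite type. The morphism $M\to SP$ induced by $\Phi$ is quasi-finite by Proposition \ref{prop:phi}. A separated quasi-finite morphism of algebraic spaces is quasi-affine \cite[II.6.15]{Knu}. Since $SP$ is projective, $M$ is a quasi-projective scheme.
\end{proof}

\section{Limits of maps}

\subsection{Sufficient ampleness}

The hypothesis on $H$ enters only through the following lemma.

\begin{lemma}\label{lem:ample}
Let $H$ be sufficiently ample, and let $f:(X,D)\to Y$ be a morphism from a connected projective slc pair of dimension $n$. If $K_X+D$ is $f$-ample and $L=K_X+D+f^*H$ satisfies $L^n>0$, then $L$ is ample.
\end{lemma}

\begin{proof}
Suppose $n=1$. Then $L$ is positive on the components contracted by $f$. On any other component, $f^*H$ has degree at least $2$ and $K_X+D$ has degree at least $-2$. If the latter is an equality, the component meets no other and so is all of $X$, where $\deg L>0$ by assumption.

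Suppose $n\geq2$, and let $(X',\Theta)$ be a component of the normalisation of $(X,D)$. We claim that $K_{X'}+\Theta+(n+1)f^*H_0$ is nef. If not, by the cone and contraction theorem \cite{Fuj14} it is negative on a $(K_{X'}+\Theta)$-negative extremal ray $R$, which is spanned by a curve and can be contracted. That curve is not contracted by $f$, so $f^*H_0.R>0$ and
$$(K_{X'}+\Theta+\tau f^*H_0).R=0\quad\text{for some }\tau>n+1.$$
Now for a log canonical pair, a contraction on which $-(K_{X'}+\Theta)$ is relatively ample and numerically $\tau$ times a Cartier divisor has non-trivial fibres of dimension at least $\tau-1$ \cite[Theorem 1.1]{Fuj22}. As $\tau-1>n$, this proves the claim.

Thus $K_X+D+tf^*H_0$ is nef for $t=n+1$. It is ample for $t\gg0$, and hence for all $t>n+1$. Take $t=2n$ and add the nef class $f^*(H-2nH_0)$.
\end{proof}

\subsection{Properness}

\begin{proposition}\label{prop:proper}
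Let $H$ be sufficiently ample and let $(C,0)$ be a pointed curve. After a finite base change and shrinking about $0$, any family of stable maps $f:(X^\circ,D^\circ)\to Y$ over $C^\circ$ extends to a family over $C$.
\end{proposition}

\begin{proof}
\emph{Step 1: a limit of pairs.} Let $\bar X^\circ$ be the normalisation of $X^\circ$. Compactify the graph of $\bar X^\circ\to Y$ over $C$ and resolve singularities. We obtain a smooth, possibly disconnected, $W$ that is flat and projective over $C$, a birational morphism $\mu:W^\circ\to\bar X^\circ$, and a morphism $g:W\to Y$ extending $f\circ\mu$.

Let $\Gamma\subset W$ be the reduced divisor consisting of the components of $W_0$, together with the closures of the $\mu$-exceptional divisors and of the strict transforms of $D^\circ$ and the conductor. We choose $W$ so that $\Gamma$ has simple normal crossings. Since $\dim W=n+1$, Bertini's theorem shows that for general hyperplanes $A_1,\dots,A_{n+2}\subset\pr^r$:
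\begin{enumerate}[(i)]
\item $\Sigma:=\Gamma+\sum g^*A_i$ is a reduced simple normal crossing divisor;
\item $g$ maps no component of $W_0$ into any $A_i$;
\item $\bigcap g^{-1}(A_i)=\emptyset$.
\end{enumerate}

Shrink $C$ about $0$ so that $W^\circ$ and all strata of $\Sigma^\circ$ are smooth over $C^\circ$. As $(X^\circ,D^\circ)$ is slc, the pullback of $K_{X^\circ}+D^\circ+\sum f^*A_i$ to $W^\circ$ is at most $K_{W^\circ}+\Sigma^\circ$. Hence $(X^\circ,D^\circ+\sum f^*A_i)\to C^\circ$ is locally stable. Its relative log canonical class $L+(n+2-\frac1N)f^*A$ is relatively ample. By Theorem \ref{thm:ksba}, after a finite base change it extends to a family of stable pairs
$$\left(X,\ D+\textstyle\sum G_i\right)\to C,$$
where $D$ and $G_i$ are the closures of $D^\circ$ and $f^*A_i$.

Shrinking again, we may assume that the base change is \'etale over $C^\circ$ and has a single point over $0$. Replace $W$ by its normalised base change, and $\Sigma$ by its reduced preimage. All the ramification lies over components of $\Sigma$, so $(W,\Sigma)$ is still log canonical \cite[Proposition 5.20]{KM}. Properties (ii) and (iii) are unaffected.

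\medskip
\emph{Step 2: each component of $X_0$ is the strict transform of a component of $W_0$.} This is the usual argument for the uniqueness of canonical models. Let $(\bar X,\Theta)$ be the normalisation of the slc pair $(X,D+\sum G_i+X_0)$. Let $V$ be the normalised closure of the graph of $\mu$ in $W\times_C\bar X$, with projections $p:V\to W$ and $q:V\to\bar X$. Consider
$$F=p^*(K_W+\Sigma)-q^*(K_{\bar X}+\Theta)=\sum_{E\subset V}\left(a(E,\bar X,\Theta)-a(E,W,\Sigma)\right)E.$$
Since $K_{\bar X}+\Theta$ is ample over $C$, the divisor $-F$ is $p$-ample.

A prime divisor $E$ on $W$ that lies in $W_0$ or is $\mu$-exceptional has $a(E,W,\Sigma)=0\leq a(E,\bar X,\Theta)$. Any other prime divisor on $W$ has the same coefficient in $\Sigma$ as in $\Theta$. So $p_*F\geq0$, and the negativity lemma \cite[Lemma 3.39]{KM} gives $F\geq0$.

Now let $E\subset V$ be the strict transform of a component of $X_0$. Then $a(E,\bar X,\Theta)=0$, so its coefficient in $F$ is at most zero, and therefore is zero. On the other hand, every curve contracted by $p$ has negative degree on $F$ and so lies in its support. Thus $E$ is not $p$-exceptional, as claimed.

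\medskip
\emph{Step 3: the map extends.} Each $G_i$ is a union of slc centres of $(X,D+\sum G_i)$. By Theorem \ref{thm:centres}(i), so is $\bigcap G_i$. This intersection is contained in $X_0$ by (iii), so \eqref{eq:horizontal} forces
$$G_1\cap\dots\cap G_{n+2}=\emptyset.$$
The open sets $U_i=X\setminus G_i$ therefore cover $X$.

On $U_i\setminus X_0$ the map $f$ takes values in the affine space $\pr^r\setminus A_i$, and so is given by $r$ regular functions. At a generic point of the reduced Cartier divisor $X_0$, the local ring of $X$ is a discrete valuation ring. By Step 2 it is the local ring of $W$ along a component of $W_0$, and by (ii) it contains our $r$ functions. They are thus regular in codimension one on $U_i$, and hence regular on $U_i$ because $X$ is $S_2$.

The resulting morphisms $U_i\to\pr^r$ agree with $f$ on a dense open set, so they glue to a morphism $f:X\to Y$. The Cartier divisor $f^*A_i$ contains no component of $X_0$, and so equals $G_i$.

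\medskip
\emph{Step 4: the limit is a stable map.} As the $G_i$ are Cartier, $K_X+D$ is $\Q$-Cartier and $(X,D)\to C$ is locally stable. Lemma \ref{lem:curve} gives the conditions on $D$ and on $\omega^{[m]}_{X/C}(mD)$ in Definition \ref{def:functor}. By flatness the central fibre has Hilbert function $h$ and $(L|_{X_0})^n=v>0$. Finally $K_{X_0}+D_0+(n+2)f^*A$ is ample, so $K_{X_0}+D_0$ is $f$-ample, and $L|_{X_0}$ is ample by Lemma \ref{lem:ample}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:qproj} the coarse moduli space $M$ exists and is quasi-projective. Any morphism $C^\circ\to M$ comes from a family after a finite base change and shrinking, so $M$ is proper by Proposition \ref{prop:proper}. Hence $M$ is projective, and $M\to SP$ is finite.
\end{proof}

\begin{remark}
The proof of Lemma \ref{lem:ample} shows that Theorem \ref{thm:main} also holds whenever $H-(n+1)H_0$ is ample. For $n\geq2$ this asks less than sufficient ampleness. For an arbitrary ample $H$, the moduli space still exists as a quasi-projective scheme by Section \ref{sec:universal}.
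\end{remark}

\subsection{The CM line bundle}

For a family of stable maps $\pi:X\to S$, the CM line bundle is, up to scale, the leading term in the Knudsen-Mumford expansion of $\det\pi_*\scO_X(mL)$. Over a normal base its first Chern class is a positive multiple of $\pi_*(L^{n+1})$.

\begin{corollary}\label{cor:cm}
Let $\pi:X\to S$ be a family of stable maps over a normal projective variety such that $S\to M$ is finite. Then $\pi_*(L^{n+1})$ is ample. In particular, if $H$ is sufficiently ample then the CM line bundle is ample on $M$.
\end{corollary}

\begin{proof}
In the associated family of stable pairs $\rho:(Z,\Delta)\to S$, each fibre is isomorphic to only finitely many others by Proposition \ref{prop:phi}. For such a family, Patakfalvi and Xu \cite[Theorem 1.2]{PX} prove that $\rho_*((K_{Z/S}+\Delta)^{n+r+1})$ is ample. By \eqref{eq:class} this class equals $\binom{n+r+1}{r}c^r\,\pi_*(L^{n+1})$. The last assertion follows because a proper Deligne-Mumford stack admits a finite surjection from a normal scheme, and ampleness can be tested on a finite cover.
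\end{proof}

\begin{thebibliography}{99}

\bibitem{Alexeev} V. Alexeev, \emph{Moduli spaces $M_{g,n}(W)$ for surfaces}, Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 1--22.

\bibitem{Ambro} F. Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math. \textbf{240} (2003), 214--233.

\bibitem{DR} R. Dervan and J. Ross, \emph{Stable maps in higher dimensions}, Math. Ann. \textbf{374} (2019), 1033--1073.

\bibitem{Fuj14} O. Fujino, \emph{Fundamental theorems for semi log canonical pairs}, Algebr. Geom. \textbf{1} (2014), 194--228.

\bibitem{Fuj18} O. Fujino, \emph{Semipositivity theorems for moduli problems}, Ann. of Math. \textbf{187} (2018), 639--665.

\bibitem{Fuj22} O. Fujino, \emph{A relative spannedness for log canonical pairs and quasi-log canonical pairs}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{23} (2022), arXiv:2004.00205.

\bibitem{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Algebraic geometry (Santa Cruz, 1995), Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997, 45--96.

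\bibitem{Gro} A. Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki, Exp. 221, 1961.

\bibitem{HMX} C. Hacon, J. McKernan and C. Xu, \emph{Boundedness of moduli of varieties of general type}, J. Eur. Math. Soc. \textbf{20} (2018), 865--901.

\bibitem{HX} C. Hacon and C. Xu, \emph{Existence of log canonical closures}, Invent. Math. \textbf{192} (2013), 161--195.

\bibitem{KeM} S. Keel and S. Mori, \emph{Quotients by groupoids}, Ann. of Math. \textbf{145} (1997), 193--213.

\bibitem{Knu} D. Knutson, \emph{Algebraic spaces}, Lecture Notes in Math. \textbf{203}, Springer, 1971.

\bibitem{Kol90} J. Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. \textbf{32} (1990), 235--268.

\bibitem{Kol08} J. Koll\'ar, \emph{Hulls and husks}, arXiv:0805.0576.

\bibitem{Kol11} J. Koll\'ar, \emph{A local version of the Kawamata-Viehweg vanishing theorem}, Pure Appl. Math. Q. \textbf{7} (2011), 1477--1494.

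\bibitem{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem{Kol23} J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge University Press, 2023.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{KSB} J. Koll\'ar and N. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. \textbf{91} (1988), 299--338.

\bibitem{KP} S. Kov\'acs and Zs. Patakfalvi, \emph{Projectivity of the moduli space of stable log-varieties and subadditivity of log-Kodaira dimension}, J. Amer. Math. Soc. \textbf{30} (2017), 959--1021.

\bibitem{Landi} A. Landi, \emph{Finite generation of relative log canonical algebras of semi-dlt pairs}, arXiv:2609.36018.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

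\bibitem{PX} Zs. Patakfalvi and C. Xu, \emph{Ampleness of the CM line bundle on the moduli space of canonically polarized varieties}, Algebr. Geom. \textbf{4} (2017), 29--39.

\bibitem{Vie} E. Viehweg, \emph{Quasi-projective moduli for polarized manifolds}, Springer, 1995.

\end{thebibliography}

\end{document}
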